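\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ad}{ad}

\title{Functional parameters of commuting partial differential operators come from separation of variables}
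\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider commutative rings of scalar differential operators in $n$ variables containing $n$ operators whose principal symbols have no common zero. We prove that such a ring can depend on arbitrary functions only through separated variables. For given orders of the generators, the rings without a separated variable lie in finitely many finite-dimensional algebraic families. The dimension, the rank and the orders are arbitrary, and the symbols need not be constant.
\end{abstract}

\section{Introduction}

The study of commuting ordinary differential operators began with Wallenberg \cite{W} and with Burchnall and Chaundy \cite{BC}, and led to their classification by Krichever \cite{Kr,Kr1}.

Recall that the outcome depends on the rank, that is, on the dimension of a generic joint eigenspace. A ring of rank one depends on finitely many constants: its coefficients are restrictions of functions on a Jacobian to an orbit of a linear flow. A ring of rank $r>1$ depends in addition on $r-1$ arbitrary functions \cite{Kr1,KN}.

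In $n$ variables we call a commutative ring \emph{elliptic} if it contains $n$ operators whose principal symbols have no common non-zero complex root. For constant symbols this class was introduced in \cite{Kr}. For $n=2$, Zheglov \cite{Zh} included these rings in a larger class of rings of completed operators, which he classified by geometric data; see \cite{KOZ,Zh2} for further developments. The data contain infinite-dimensional formal parameters, and the classification does not tell how much of this freedom is available to genuine differential operators (cf.\ \cite[Remarks 3.11, 4.1]{Zh}). In other words, it leaves open what becomes of Krichever's functional parameters.

Two kinds of examples are familiar. Separable systems, such as those of St\"ackel \cite{Ei}, contain arbitrary functions. Systems of Calogero--Moser and Toda type \cite{CV,Os,EFMV} contain only constants, although their rank is usually large. Rigidity of the second kind has been established for particular symbols by solving functional equations, under additional assumptions such as Weyl group invariance of the operators \cite{OS} or prescribed singularities \cite{Ta}; see the survey \cite{Os}. These equations are difficult already for operators of orders two and three in the plane \cite{Hi}.

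We show that there is no third kind of behaviour. Say that a coordinate $t$ is \emph{separated} if, in coordinates $(t,y)$, the generic joint eigenfunctions are spanned by expressions
$$
\sum_{p,q} g_{pq}(t,y;\lambda)\,u_p(t;\lambda)\,\phi_q(y;\lambda).
$$
Here $u$ solves a linear system in $t$ alone, of size at least two, and $\phi$ solves a linear system in $y$ alone. The matrix $g$ and the coefficients of both systems are algebraic in the eigenvalues $\lambda$ (see definition \ref{sepvar}).

Our first result (theorem \ref{main1}) applies to every elliptic ring. It gives separated variables $t_1,\dots,t_s$, $0\le s\le n$, and finitely many functions, each of a single $t_i$, such that in suitable coordinates and gauge the coefficients and all their derivatives have finite transcendence degree over the differential field of these functions.

Our second result (theorem \ref{main2}) is uniform. Fix $n$ and the orders of the generators. Then there are finitely many algebraic varieties, each with $n$ commuting vector fields, such that every elliptic ring without a separated variable is obtained by restricting regular functions to an orbit. These varieties take over the role of the Jacobians, in any rank. For example, for every irreducible complex reflection group in dimension $n\ge2$, the maximal commutative rings whose symbols are its invariants lie in finitely many finite-dimensional families, with no assumption on the lower order terms (theorem \ref{reflection}). All these statements are local, on a suitable subdomain. We do not enumerate the families.

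\bigskip

The proof has three steps. We use the connection on joint eigenfunctions studied by Braverman, Etingof and Gaitsgory \cite{BEG}. First we show that a functional parameter gives a cohomology class with values in a certain Lie algebra $\fl$ of endomorphisms of this connection. Then we split the semisimple part of $\fl$ into ideals, each attached to a single direction. This rests on the ramification of the symbol map and on Grothendieck's connectedness theorem. Finally we show that each ideal produces a separated variable.

Section 2 contains the general setting and the first step. Section 3 contains the other two steps and the main theorems. Section 4 gives examples and the application to reflection groups.

\section{The spectral connection and its deformations}

\subsection{General setting}

Let $K$ be an algebraically closed field with commuting derivations $\partial_1,\dots,\partial_n$ that vanish on a subfield $\C$. Let $D=K[\partial_1,\dots,\partial_n]$ be the ring of formal differential operators; its associated graded ring is $K[\xi_1,\dots,\xi_n]$. We call $v=\sum v_j\partial_j$ a vector field and $\alpha\in K^n$ a covector, and write $\alpha(v)=\sum\alpha_jv_j$.

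In the \emph{analytic case}, $K$ is an algebraic closure of the field of meromorphic functions on a domain $U\subset\C^n$. Any finitely many elements of $K$ become holomorphic on a subdomain, and we shrink $U$ freely.

\begin{defin}
An \emph{elliptic system} is a tuple $P=(P_1,\dots,P_N)$, $N\ge n$, of commuting elements of $D$ such that $P_1,\dots,P_n$ have positive orders $m_1,\dots,m_n$ and their principal symbols $\sigma_1,\dots,\sigma_n$ have no common zero in $K^n\setminus0$. We put $B=\C[P_1,\dots,P_N]$.
\end{defin}

The ring $K[\xi]$ is free over $K[\sigma_1,\dots,\sigma_n]$ of rank $r=m_1\cdots m_n$. Fix a basis of monomials $\xi^\beta$. Let $E$ be the left $D$-module $D$, and let $\lambda_i$, $i\le n$, act on it by right multiplication by $P_i$. Then $E$ is a free $K[\lambda]$-module with basis $\partial^\beta$. Left multiplication by $\partial_j$ defines a flat connection
$$
\nabla_j=\partial_j+\Theta_j,\qquad \Theta_j\in G:=\End_{K[\lambda]}E=M_r(K[\lambda]).
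$$
On $G$ we have $\nabla_jA=\partial_jA+[\Theta_j,A]$. The horizontal elements of $G$ are the right multiplications by operators commuting with $P_1,\dots,P_n$, so we regard $B$ as a subring of $G$. Put $F=K(\lambda)$ and $M_F=M\otimes_{K[\lambda]}F$.

\begin{nt}
In the analytic case, evaluation at a point where $\Theta$ is holomorphic embeds the horizontal elements into $M_r(\C[\lambda])$. Hence every elliptic ring is finitely generated, and so is generated by an elliptic system.
\end{nt}

The dimension of a finitely generated $D$-module $M$ is the dimension of its characteristic variety in $\mathbb A^n_K$. Dimension zero means $0<\dim_KM<\infty$. We use the following standard consequence of the bidualizing spectral sequence \cite[Ch.~2, \S\S4, 7]{Bj}:
\begin{equation}\label{bjork}
\begin{gathered}
\dim\Ext_D^{n-d}(M,D)\le d,\ \text{ with equality if and only if}\\
M\text{ has a submodule of dimension exactly }d.
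\end{gathered}
\end{equation}

\begin{defin}
Put
$$
G^{(1)}=\{A\in G:\ \dim DA\le1\},\qquad
\fl=\{A\in G^{(1)}:\ [A,G^{(1)}]\subset G^{(1)},\ [A,B]=0\}.
$$
\end{defin}

Both are $\nabla$-stable $K[\lambda]$-submodules, and $\fl$ is a Lie algebra. The quotient $G/G^{(1)}$ has no finitely generated submodule of dimension $0$ or $1$. By (\ref{bjork}) this property survives extension of the differential field $K$. So $G^{(1)}$ and $\fl$ commute with such extensions, in particular with shrinking $U$. They are also unaffected by a change of coordinates or by conjugating $P$ with a function.

\subsection{Weights}

Substitute $\lambda_i=z_ih^{-m_i}$, where $z_i,h$ are indeterminates killed by the $\partial_j$. In the basis $h^{|\beta|}\partial^\beta$ we have
\begin{equation}\label{rees}
h\nabla_j=h\partial_j+\xi_j+O(h),
\end{equation}
with matrices over $K[z,h]$. Here $\xi_j$ denotes multiplication by $\xi_j$ on the $K[z]$-module $K[\xi]$, where $z_i=\sigma_i$.

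Let $L$ be the Galois closure of $K(\xi)$ over $K(z)$, and let $\xi^1,\dots,\xi^r\in L^n$ be the solutions of $\sigma(\xi)=z$. They are distinct, integral over $K[z]$, and permuted transitively by the Galois group. The derivations and the Galois group act coefficientwise on $L((h))\supset F$. A hat will denote extension of scalars to $L((h))$.

By a \emph{divisor} we mean a valuation $\nu$ of $L$ lying over a height one prime of $K[z]$. It divides the indices $a$ into \emph{$\nu$-classes} according to the residue of $\xi^a$. Let $\cV_\nu$ be the ring of inertia invariants in the valuation ring of $\nu$. This discrete valuation ring is a localization of an \'etale $K[z]$-algebra, so it is stable under the $\partial_j$. Put $\cK_\nu=\Quot(\cV_\nu[[h]])\subset L((h))$.

\begin{lemma}\label{split}
There is a decomposition $\hat E=\ell_1\oplus\dots\oplus\ell_r$ into $\nabla$-stable lines with generators $e_a$ such that $\nabla_je_a=(h^{-1}\xi_j^a+O(1))e_a$. For every divisor $\nu$, the sum of the $\ell_a$ over a $\nu$-class is defined over $\cK_\nu$.
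\end{lemma}

\begin{proof}
This is the classical formal block diagonalization (cf.\ \cite{Wa}). Let $\mathcal O$ be $L$ or $\cV_\nu$, and let the blocks be single indices or $\nu$-classes respectively. Choose $c\in\C^n$ such that $c\cdot(\xi^a-\xi^{a'})$ is non-zero, respectively a $\nu$-unit, for $a,a'$ in different blocks. Write
$$
h\nabla_c=h\partial_c+C_0+hC_1+\cdots .
$$
The characteristic polynomial of $C_0$ splits over $\mathcal O$ into comaximal factors, one for each block. In an adapted basis of $\mathcal O^r$ the matrix $C_0$ is block diagonal, and $\ad C_0$ is invertible on the off-diagonal blocks.

A gauge transformation $1+h^kg$ changes $C_k$ by $[C_0,g]$ and does not change the earlier terms. So $\nabla_c$ can be made block diagonal over $\mathcal O[[h]]$. The off-diagonal part of $\nabla_j$ is then a matrix commuting with $\nabla_c$. Its leading coefficient commutes with $C_0$, hence it vanishes. For $\mathcal O=L$ this gives the lines $\ell_a$.

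Logarithmic derivatives of elements of $L((h))$ lie in $L[[h]]$, so the connections $\ell_a$ are pairwise non-isomorphic. Each block obtained over $\cV_\nu[[h]]$ is therefore a sum of some $\ell_a$, and reduction modulo $h$ shows which.
\end{proof}

Call a finitely generated torsion free $K[\lambda]$-module $M$ with flat connection \emph{split} if $\hat M$ is a direct sum of lines on which $\nabla_j=\partial_j+h^{-1}w_j+O(1)$ with $w\in L^n$. The vectors $w$ are its \emph{weights}. Lines of different weights are non-isomorphic. Thus $\hat M$ is graded by weights, and \emph{every subconnection of $\hat M$ is graded}. Submodules, torsion free quotients and tensor products of split modules are split. For a subconnection $M\subset G_F$ we apply these notions to $M\cap G$.

The weights of $G$ are the $\xi^a-\xi^{a'}$, and they add under multiplication. The weight zero part of $\hat G$ consists of the diagonal matrices. Homogeneous elements of non-zero weight are nilpotent.

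\begin{lemma}\label{weights}
Let $M$ be split and let $\mathfrak v$ be a set of vector fields.
\begin{enumerate}
\item If all weights vanish on $\mathfrak v$, then $M$ is an increasing union of finite-dimensional $K$-subspaces stable under $\nabla_v$, $v\in\mathfrak v$.
\item If $A\in M$ lies in such a subspace, then every weight occurring in $A$ vanishes on $\mathfrak v$.
\item Every weight of $G^{(1)}$ has the form $\kappa\alpha$ with $\kappa\in L$, $\alpha\in K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\deg A$ be the largest order of a pole at $h=0$ among the coordinates of $A$ along the lines. Embed $M$ in a free $K[\lambda]$-module of the same rank. Up to a bounded error, $\deg A$ is the weighted degree in $\lambda$ of the coordinates of $A$ in that module. So the spaces $\{\deg A\le k\}$ are finite-dimensional, and this proves item 1.

Suppose that $A$ has a non-zero coordinate on a line of weight $w$. Let $Q\in D$ have order $k$ and a principal symbol that does not vanish at $w$. Then $Q$ raises the order of the pole of this coordinate by exactly $k$. Taking $Q=v^k$ gives item 2. Taking $Q$ in the annihilator of $A$ shows that $w$ lies in the characteristic variety of $DA$. For $A\in G^{(1)}$ this variety is contained in a finite union of lines defined over $K$.
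\end{proof}

\subsection{Two facts from commutative algebra}

\begin{lemma}\label{corank}
Fix a divisor $\nu$ and a $\nu$-class. All covectors $\alpha\in K^n$ such that $0\ne\xi^{a'}-\xi^a\in L\alpha$ for some $a,a'$ in this class are proportional.
\end{lemma}

\begin{proof}
Let $\bar\xi$ be the common residue and write $\xi^{a'}=\xi^a+\kappa\alpha$. Divide the equality $\sigma(\xi^a+\kappa\alpha)-\sigma(\xi^a)=0$ by $\kappa$ and take residues. This gives $\alpha\in\ker d\sigma(\bar\xi)$.

The field $K(\bar\xi)$ has transcendence degree $n-1$ over $K$, so $\bar\xi$ is the generic point of a hypersurface in $\mathbb A^n_K$. The restriction of $\sigma$ to this hypersurface is finite, hence generically immersive. So the kernel has dimension at most one.
\end{proof}

The next lemma is a variant of the theorem of Hironaka and Matsumura on formal rational functions \cite{HM}. We deduce it from Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA}: if $R$ is a complete noetherian local domain of dimension $n+1$ and $h\ne0$ is a non-unit, then $\Spec R/hR$ cannot be disconnected by removing a closed set of dimension less than $n-1$.

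\begin{lemma}\label{formal}
Let $F'\subset K(z)((h))$ be a finite extension of $F$. If $F'\subset\cK_\nu$ for every divisor $\nu$, then $F'=F$.
\end{lemma}

\begin{proof}
Grade $R=K[z,h]$ by $\deg z_i=m_i$, $\deg h=1$. Its fraction field is $F(h)$. Let $R'$ be its integral closure in $F'(h)$. This is a finite graded $R$-algebra of rank $[F':F]$ with $R'_0=K$.

We have $R'\subset K(z)[[h]]$. The ideal $(h)$ contracts to a prime $\fp$ of $R'$ with $R'/\fp=K[z]$ and ramification index one. If $F'\ne F$, then $\fp$ is not the only minimal prime over $hR'$. Apply the connectedness theorem to the completion of $R'$ at the vertex. It gives another such prime $\fp'$ and a prime $\mathfrak P\supset\fp+\fp'$ of height two. Let $\mathfrak P/\fp=(q)$, and choose $\nu$ over $q$.

Since $\cV_\nu[[h]]$ is normal, it contains $R'$. Its ideal $(h)$ contracts to $\fp$, and its maximal ideal contracts to $\mathfrak P$. Passing to completions we get local homomorphisms
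$$
(R_{(h,q)})^\wedge\longrightarrow (R'_{\mathfrak P})^\wedge\longrightarrow \cV_\nu^\wedge[[h]].
$$
The composition is finite and injective. The middle ring is finite over the first, and it is a domain because $R'$ is normal and excellent. Hence the second map is also finite and injective.

The element $h$ is prime in the last ring. By lying over, it has only one minimal prime in the middle ring. This contradicts $\fp,\fp'\subset\mathfrak P$.
\end{proof}

\subsection{Deformations}

\begin{defin}
A \emph{deformation} is a $\C$-derivation $\delta:K\to I$ commuting with the $\partial_j$, where $I$ is an injective left $D$-module with no non-zero finite-dimensional submodule.
\end{defin}

We apply $\delta$ coefficientwise to operators and matrices. For a differential subfield $K_0\supset\C$ of $K$, let $K_0\langle P\rangle$ be the field generated over $K_0$ by the coefficients of $P$ and their derivatives.

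\begin{lemma}\label{exist}
If $K_0\langle P\rangle$ has infinite transcendence degree over $K_0$, then there is a deformation with $\delta K_0=0$ and $\delta P\ne0$.
\end{lemma}

\begin{proof}
The K\"ahler differentials $\Omega_{K/K_0}$ form a $D$-module, and $d$ commutes with the $\partial_j$ (Johnson \cite{Jo}). The differentials of the coefficients generate a noetherian submodule $M$ with $\dim_KM=\infty$. Let $M_0$ be its largest finite-dimensional submodule, and let $I$ be the injective hull of $M/M_0$. Extend the map $M\to I$ to $\Omega_{K/K_0}$ and compose it with $d$.
\end{proof}

Fix a deformation. For a $D$-module $M$, let $H^p(M)$ denote the de Rham cohomology of $I\otimes_KM$.

\begin{lemma}\label{vanish}
We have $H^0(M)=0$ for all $M$, so the functor $H^1$ is left exact. If $M$ has no finitely generated submodule of dimension exactly one, then $H^1(M)=0$.
\end{lemma}

\begin{proof}
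If $\sum\iota_k\otimes\mu_k$ is horizontal and the $\mu_k$ are linearly independent, then the $\iota_k$ span a submodule of $I$. Hence they vanish.

For the second claim we may assume that $M$ is finitely generated. Make it a right module by $\mu\partial_j=-\partial_j\mu$. The Spencer resolution and the injectivity of $I$ give
$$
H^1(M)=\Tor^D_{n-1}(M,I)=\Hom_D\bigl(\Ext_D^{n-1}(M,D),I\bigr).
$$
By (\ref{bjork}) this $\Ext$ module is finite-dimensional over $K$, so the right side is zero.
\end{proof}

Put $\omega=\sum\delta(\Theta_j)\,dx_j$. Applying $\delta$ to the flatness equations shows that $\omega$ is closed. Also
\begin{equation}\label{leibniz}
\delta(\nabla A)=\nabla(\delta A)+[\omega,A],\qquad A\in G.
\end{equation}

\begin{prop}\label{KS}
The class of $\omega$ lies in $H^1(\fl)\subset H^1(G)$.
\end{prop}

\begin{proof}
The module $\fl$ is the kernel of the $D$-linear map
$$
G\longrightarrow G/G^{(1)}\ \oplus\ \Hom_{K[\lambda]}(G^{(1)},G/G^{(1)})\ \oplus\ G^N
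$$
given by the projection, by $\ad$, and by the commutators with the $P_i\in G$. By left exactness it suffices to show that the class vanishes in each summand.

In the first summand this follows from lemma \ref{vanish}. For the second, let $\theta(A)$ be the image of $\delta A$ in $I\otimes G/G^{(1)}$, for $A\in G^{(1)}$. The map $\theta$ is $K[\lambda]$-linear. As $G^{(1)}$ is finitely generated over $K[\lambda]$, we have $\theta\in I\otimes\Hom_{K[\lambda]}(G^{(1)},G/G^{(1)})$. By (\ref{leibniz}), $\nabla\theta=-\ad\omega$. For the third, (\ref{leibniz}) gives $[\omega,A]=-\nabla(\delta A)$ for every horizontal $A$.
\end{proof}

We say that $1$, respectively $e^{x_j}$, is an \emph{eigenfunction} if the values of the full symbols of $P_1,\dots,P_n$ at $\xi=0$, respectively at the $j$-th unit vector, are constants of $K$. In the analytic case this has the usual meaning.

\begin{lemma}\label{trivial}
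Suppose that $\omega=\nabla Y$ with $Y\in I\otimes G$. Then there is $X=b_0+\sum b_j\partial_j$ with $b_0,b_j\in I$ such that $Y(\partial^\beta)=\partial^\beta X$ and $\delta P_i=[X,P_i]$ for all $i\le N$. Moreover:
\begin{enumerate}
\item if $1$ is an eigenfunction, then $b_0=0$;
\item if $1$ and $e^{x_j}$ are eigenfunctions, then $b_j=0$;
\item if $\sigma_1,\dots,\sigma_n$ have constant coefficients, then $b_1=\dots=b_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde D=(K\oplus I)[\partial_1,\dots,\partial_n]$, where $I^2=0$. If $\lambda_i$ acts on $\tilde D$ through $P_i+\delta P_i$, the connection matrix is $\Theta+\omega$. If it acts through $P_i$, the matrix is $\Theta$. The equation $\omega=\nabla Y$ says that $1+Y$ is an isomorphism from the first module to the second. Being $\tilde D$-linear, it is right multiplication by $1+X$ for some $X\in I\otimes D$. Linearity in $\lambda$ gives $\delta P_i=[X,P_i]$ for $i\le n$.

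We claim that if $0\ne X'\in I\otimes D$ has order $k$, then $[X',P_i]$ has order $k+m_i-1$ for some $i\le n$ (cf.\ \cite[Lemma 2.5]{Zh}). Let $f$ be the principal symbol of $X'$ and let $I_0$ be the span of its coefficients. If all the Poisson brackets $\{f,\sigma_i\}$ vanish, then
$$
\sum_j\frac{\partial\sigma_i}{\partial\xi_j}\,\partial_jf=0\quad\text{in }(I/I_0)[\xi].
$$
The Jacobian of $\sigma$ is non-zero, so $I_0$ is a submodule. This is impossible.

Since $\delta P_i$ has order at most $m_i$, the claim shows that $X$ has order at most one. Constants of $K$ are killed by $\delta$, because $H^0(K)=0$. So in the situation of item 3 the order of $\delta P_i$ is less than $m_i$, and $X=b_0$. For $i>n$, the operator $\delta P_i-[X,P_i]$ commutes with $P_1,\dots,P_n$, so it is zero by the claim.

Finally let $\psi=1$ or $\psi=e^{x_j}$, viewed as a formal symbol, and let $P_i\psi=c_i\psi$ with constants $c_i$. Then $(\delta P_i)\psi=0$, whence $P_iX\psi=c_iX\psi$. Thus $X\psi$ generates a submodule of $I\psi$ of dimension at most $r$ over $K$. So $X\psi=0$, which gives items 1 and 2.
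\end{proof}

\section{The structure of elliptic rings}

\subsection{Decomposition of the Lie algebra}

\begin{lemma}\label{simple}
The connection $E_F$ is irreducible. Every $\nabla$-stable unital $F$-subalgebra $\fA\subset G_F$ is simple, and its centre has only the weight zero.
\end{lemma}

\begin{proof}
A subconnection of $E_F$ gives a Galois-stable sum of lines $\ell_a$, so it is $0$ or $E_F$. (For a general irreducibility theorem see \cite[1.6]{BEG}.)

The radical of $\fA$ is the kernel of the trace form, so it is $\nabla$-stable. Applied to $E_F$ it gives a proper subconnection, hence it is zero. Central idempotents are horizontal, hence trivial. So $\fA$ is simple and its centre $Z$ is a field. The algebra $\hat Z$ is graded and reduced, so it has no non-zero weights.
\end{proof}

\begin{prop}\label{Lie}
There is a decomposition into $\nabla$-stable ideals
$$
\fl_F=\fc\oplus\fm_1\oplus\dots\oplus\fm_s,\qquad s\ge0,
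$$
with the following properties. The centre $\fc$ has only the weight zero. Each $\fm_i$ is non-zero and semisimple, and its weights lie in $L\alpha_i$, where $\alpha_1,\dots,\alpha_s\in K^n$ are pairwise non-proportional.
\end{prop}

\begin{proof}
\emph{Step 1: $\fl_F$ is reductive.} Its radical $\mathfrak r$ is the orthogonal of $[\fl_F,\fl_F]$ for the Killing form, so it is $\nabla$-stable. The ideal $[\fl_F,\mathfrak r]$ acts nilpotently on $E_F$. Its common kernel is a non-zero subconnection, so it is all of $E_F$. Hence $\fl_F=\fc\oplus\fs$, with $\fs=[\fl_F,\fl_F]$ semisimple. Lemma \ref{simple}, applied to the algebra generated by $\fc$, shows that $\fc$ has weight zero.

\emph{Step 2: decomposition over $L((h))$.} By lemma \ref{weights}, every weight of $\fl$ has the form $\kappa\alpha$ with $\alpha\in K^n$. Let $A,A'\in\hat\fl$ have non-zero weights $\kappa\alpha$ and $\kappa'\alpha'$, with $\alpha,\alpha'$ independent. We claim that $[A,A']=0$.

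Otherwise $\kappa\alpha+\kappa'\alpha'$ is a weight of $\fl$, hence a multiple of a vector in $K^n$. Therefore $\kappa/\kappa'\in K$. One of the two products, say $AA'$, is non-zero, so there are indices with
$$
\xi^{a'}-\xi^a=\kappa\alpha,\qquad \xi^a-\xi^{a''}=\kappa'\alpha'.
$$
The element $\kappa$ lies in the integral closure of $K[z]$ in $L$. It is not a unit there, since it vanishes over $z=0$. So $\nu(\kappa)>0$ for some divisor $\nu$. Then $a,a',a''$ lie in one $\nu$-class, contrary to lemma \ref{corank}.

Let $\hat\fm^\alpha$ be the Lie algebra generated by the weight spaces of $\hat\fl$ with weights in $L\alpha\setminus0$. By the claim, these are pairwise commuting ideals of $\hat\fs$. The quotient of $\hat\fs$ by their sum is abelian, hence zero. Thus $\hat\fs=\bigoplus\hat\fm^\alpha$, the sum being taken over directions.

\emph{Step 3: $\hat\fm^\alpha$ is defined over every $\cK_\nu$.} It suffices to show that each simple ideal $\fs'$ of $\fs\otimes_F\cK_\nu$ lies in a single $\hat\fm^\alpha$. The ideal $\fs'$ is $\nabla$-stable, because it equals $[\fs',\fs']$. By lemma \ref{split}, the grading of $\hat G$ by the \emph{residues} of the weights is defined over $\cK_\nu$. So $\fs'$ is graded by residues.

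Suppose that $\fs'$ contains a non-zero homogeneous element with residue $\bar w\ne0$. A weight $\kappa\alpha$ with this residue has $\alpha$ proportional to $\bar w$. So the element lies in one $\hat\fm^\alpha$, and so does the ideal $\fs'$ which it generates.

Otherwise $\fs'$ preserves the sum of the $\ell_a$ over each $\nu$-class. These sums are defined over $\cK_\nu$ and $\fs'$ is simple, so it acts faithfully on one of them. All its weights are then differences $\xi^a-\xi^{a'}$ within this class. By lemma \ref{corank} they lie on a single line $L\alpha$. As in step 2, $\hat\fs'$ is generated by its non-zero weight spaces, so it lies in $\hat\fm^\alpha$.

\emph{Step 4: descent.} Let $F'\supset F$ be the smallest field of definition of the subspace $\hat\fm^\alpha\subset\hat\fs$. It is finite over $F$, since every ideal of a scalar extension of $\fs$ is defined over an algebraic extension. The Galois group of $L$ preserves $\hat\fm^\alpha$, so $F'\subset K(z)((h))$. By step 3 and lemma \ref{formal}, $F'=F$.
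\end{proof}

\subsection{Separation of variables}

\begin{defin}
A covector $0\ne\alpha\in K^n$ is \emph{separating} for $P$ if there is a non-commutative $\nabla$-stable $F$-subalgebra $\fA\subset G_F$ whose centre contains $B$ and whose weights lie in $L\alpha$.
\end{defin}

Each $\alpha_i$ in proposition \ref{Lie} is separating: take the algebra $\fA_i$ generated by $\fm_i$ and $B$.

Let $\alpha,\fA$ be as in the definition, let $Z$ be the centre of $\fA$, and let $\fA'$ be its commutant in $G_F$. By lemma \ref{simple},
$$
\End_Z(E_F)=\fA\otimes_Z\fA'.
$$
The algebra $\hat Z$ consists of diagonal matrices, so it defines a partition of the indices $a$. We call its parts \emph{packets}.

\begin{lemma}\label{field}
There is a vector field $v$ with $\alpha(v)=1$ such that:
\begin{enumerate}
\item all weights of $\fA'$ vanish on $v$;
\item the sum of the $\xi^a(v)$ over each packet is zero;
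\item for $a,a'$ in one packet, $\xi^a+(\xi^{a'}(v)-\xi^a(v))\alpha$ is one of the points $\xi^1,\dots,\xi^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\kappa$ on the space of weight $\kappa\alpha$ is a derivation of the semisimple algebra $\hat\fA$. It equals $\ad T$ for a unique $T\in\hat\fA$ with trace zero on each packet. Since $[T,T]=0$, the element $T$ has weight zero: $T=\mathrm{diag}(\tau^a)$. Put $\Xi_j=\mathrm{diag}(\xi_j^a)$. Then $\Xi_j-\alpha_jT\in\hat\fA'$.

Over an algebraic closure of $L((h))$, the sum of the $\ell_a$ over a packet is a product $V_1\otimes V_2$, on which $\fA$ acts through $\End V_1$ and $\fA'$ through $\End V_2$. Thus the points $\xi^a$ of the packet are all the sums $\tau\alpha+\eta$, where $\tau$ is an eigenvalue of $T$ on $V_1$ and $\eta$ is a joint eigenvalue of the $\Xi_j-\alpha_jT$ on $V_2$. In particular $\xi^a+(\tau^{a'}-\tau^a)\alpha$ is such a point.

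Averaging over $a'$ shows that $\tau^a\alpha$ is a linear combination of $\xi^1,\dots,\xi^r$ with rational coefficients. So $\tau^a$ belongs to $L$, is integral over $K[z]$, and is homogeneous of degree one. (The ring $K[\xi^1,\dots,\xi^r]$ is graded, being the coordinate ring of a component of the cone $\sigma(\xi^1)=\dots=\sigma(\xi^r)$.) By uniqueness $T$ is Galois invariant, so $\tau^a$ is the value at $\xi^a$ of one rational function of $\xi$. This function is integral and of degree one, hence linear: $\tau^a=\xi^a(v)$.

Now $T=\sum v_j\Xi_j$, which gives items 1--3. Moreover $(1-\alpha(v))T\in\hat\fA'$. Since $\fA$ is not commutative, it has a non-zero weight, so $T\notin\hat\fA'$. Hence $\alpha(v)=1$.
\end{proof}

Consider the analytic case. Let $B'\supset B$ be a commutative ring of operators, and let $\chi:B'\to\overline{\C(\lambda)}\subset\bar F$ be a homomorphism with $\chi(P_i)=\lambda_i$ for $i\le n$. The generic eigenvalue problem $b\psi=\chi(b)\psi$, $b\in B'$, is represented by the connection
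$$
\cE=E\otimes_{K\otimes_\C B'}\bar F .
$$

\begin{defin}\label{sepvar}
A function $t$ is a \emph{separated variable} of $B$ if on some subdomain there are coordinates $(t,y_1,\dots,y_{n-1})$ and a pair $B',\chi$ such that
$$
\cE\simeq\cE_1\otimes\cE_2,\qquad \operatorname{rank}\cE_1\ge2 .
$$
Here the connection form of $\cE_1$ is $C\,dt$ with $C$ independent of $y$, that of $\cE_2$ is $\sum C_j\,dy_j$ with $C_j$ independent of $t$, and the matrices $C,C_j$ have entries in $\bar F$.
\end{defin}

If $B$ is maximal commutative on every subdomain, then of course $B'=B$.

\begin{prop}\label{separate}
In the analytic case, every separating covector is proportional to $dt$ for a separated variable $t$. One can choose $B'$ so that it spans $Z$ over $F$.
\end{prop}

\begin{proof}
By item 1 of lemma \ref{weights}, $\fA\cap G$ is a union of finite-dimensional spaces stable under $\nabla_u$, $u\in\ker\alpha$. They are also stable under commutators of such vector fields. By item 2 these commutators lie in $\ker\alpha$. So $\ker\alpha$ is integrable, and $\alpha$ is proportional to some $dt$. Take for $y$ a system of first integrals of $v$. Then $\partial_t$ is proportional to $v$.

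On a subdomain, each of the finite-dimensional spaces of lemma \ref{weights} has a basis that is horizontal in the relevant directions. Hence, after shrinking $U$:
\begin{itemize}
\item $Z$ is spanned by horizontal elements of $G$;
\item $\fA$ is spanned by $\nabla_y$-horizontal elements;
\item $\fA'$ is spanned by $\nabla_t$-horizontal elements;
\item $\det_ZE_F$ contains a non-zero $\nabla_t$-horizontal element.
\end{itemize}
The last two assertions use lemma \ref{field}. For the last one, note that $\det_ZE_F$ is a quotient of a tensor power of $E_F$, and that its weights are the sums of the $\xi^a$ over the packets.

The horizontal elements of $Z\cap G$ form a commutative ring of operators $B'\supset B$. Horizontal elements that are independent over $\C$ are independent over $K$, so $Z=\Quot(K\otimes_\C B')$. An $F$-embedding $Z\to\bar F$ defines $\chi$, and $\cE=E_F\otimes_Z\bar F$.

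The elements of $\bar F$ independent of $y$ form an algebraically closed field. The $\nabla_y$-horizontal elements of $\fA\otimes_Z\bar F$ form a matrix algebra over this field, of size $d\ge2$. On it $\nabla_t=\partial_t+\ad C$ for some matrix $C$. This matrix defines $\cE_1$. We get $\cE=\cE_1\otimes\cE_2$, where $\cE_2=\Hom_{\fA\otimes_Z\bar F}(\cE_1,\cE)$ and $\End\cE_2=\fA'\otimes_Z\bar F$.

In the same way $\End\cE_2$ has a system of $\nabla_t$-horizontal matrix units. In a corresponding basis of $\cE_2$ we have $\nabla_t=\partial_t+g$ with a scalar $g\in\bar F$. We may take $C$ traceless. Then $\nabla_t=\partial_t+\rho g$ on $\det\cE$, where $\rho=\operatorname{rank}\cE$. Since $\det\cE$ has a $\nabla_t$-horizontal generator, $\rho g=-\partial_tf/f$ for some $f\in\bar F$. Multiplying the basis by $f^{1/\rho}$ makes it $\nabla_t$-horizontal. By flatness the matrices of $\nabla_y$ are then independent of $t$.
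\end{proof}

\subsection{The main theorems}

We first remove the freedom of changing coordinates and gauge.

\begin{lemma}\label{normal}
In the analytic case, let $t_1,\dots,t_s$, $0\le s\le n$, have independent differentials. After shrinking $U$ and conjugating $P$ by a function, they extend to coordinates $x$, with $x_i=t_i$ for $i\le s$, in which $1,e^{x_{s+1}},\dots,e^{x_n}$ are eigenfunctions.
\end{lemma}

\begin{proof}
Let $x_0$ be a generic point. For each $\lambda\in\C^n$, the solutions of $P_i\psi=\lambda_i\psi$, $i\le n$, correspond to horizontal sections of the dual of $E|_\lambda$. So the values $\partial^\beta\psi(x_0)$ can be prescribed arbitrarily.

The coordinate vectors of $1,\partial_1,\dots,\partial_n\in E$, evaluated at $x_0$, are $\C$-linearly independent in $\C[\lambda]^r$. Hence the $1$-jets at $x_0$ of all these solutions span the space of $1$-jets. Choose solutions $\psi_0,\psi_{s+1},\dots,\psi_n$ such that $\psi_0(x_0)\ne0$ and the differentials $dt_i$, $d(\psi_j/\psi_0)$ are independent. Replace $P$ by $\psi_0^{-1}P\psi_0$, and put $x_j=\log(\psi_j/\psi_0)$ on a suitable subdomain.
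\end{proof}

\begin{theo}\label{main1}
Let $P$ be a holomorphic elliptic system in $n$ variables. On a subdomain, and after conjugation by a function, there are coordinates $(t_1,\dots,t_s,x_{s+1},\dots,x_n)$, $0\le s\le n$, and finitely many holomorphic functions $f_{ik}(t_i)$ such that:
\begin{enumerate}
\item each $t_i$ is a separated variable;
\item $K_0\langle P\rangle$ has finite transcendence degree over the differential field $K_0$ generated over $\C$ by the $f_{ik}$.
\end{enumerate}
If $\sigma_1,\dots,\sigma_n$ have constant coefficients, the change of coordinates can be taken linear.
\end{theo}

\begin{proof}
Take $\fm_i,\alpha_i$ from proposition \ref{Lie}, and let $t_i$ and $v_i$ be the separated variable and the vector field attached to $\fA_i$. For $j\ne i$, the ideal $\fm_j$ lies in the commutant of $\fA_i$ and has a non-zero weight. So $\alpha_j(v_i)=0$, while $\alpha_i(v_i)=1$. Thus the $dt_i$ are independent, and we apply lemma \ref{normal}. If the symbols are constant, then the points $\xi^a$ are constant, and so are the directions $\alpha_i$. In that case we take linear coordinates and only make $1$ an eigenfunction.

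For each $i$, lemma \ref{weights} gives an $F$-basis $A_1,A_2,\ldots\in G$ of $\fm_i$ with $\nabla_jA_p=0$ for $j\ne i$. Write
$$
\nabla_iA_p=\sum_qc_{pq}A_q,\qquad c_{pq}\in K(\lambda).
$$
By flatness the $c_{pq}$ are rational functions of $\lambda$ whose coefficients depend only on $t_i$. These coefficients are the $f_{ik}$. By lemma \ref{exist}, it suffices to show that every deformation with $\delta K_0=0$ has $\delta P=0$.

Define $\theta_i\in I\otimes\Hom_F(\fm_i,G_F)$ by $\theta_i(A_p)=\delta A_p$. Since $\delta c_{pq}=0$, formula (\ref{leibniz}) gives $\nabla\theta_i=-\ad\omega|_{\fm_i}$. By proposition \ref{KS} and left exactness, the class of $\omega$ lies in $H^1(\fl\cap\fc)$. This group is zero by lemmas \ref{weights} and \ref{vanish}, because $\fc$ has weight zero.

So $\omega=\nabla Y$. Since $H^0=0$, we get $\theta_i=-\ad Y|_{\fm_i}$. By lemma \ref{trivial}, $\delta P=[X,P]$ with $X=\sum_{i\le s}b_i\partial_i$. It remains to show that $b_i=0$.

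Write matrices in the basis $h^{|\beta|}\partial^\beta$. By the order of a matrix $A$ we mean the order of its pole at $h=0$, and $\bar A$ denotes its leading coefficient. The map $\delta$ does not raise the order. The formula $Y(\partial^\beta)=\partial^\beta X$ gives $hY=\sum b_j\xi_j+O(h)$.

Let $A=\nabla_i^kA_p$. It is a $K_0(\lambda)$-linear combination of the $A_q$, so $\delta A=-[Y,A]$. Comparing leading terms, we obtain
$$
\sum_jb_j\otimes[\xi_j,\bar A]=0.
$$
For $j\ne i$ we have $\nabla_jA=0$, hence $[\xi_j,\bar A]=0$ by (\ref{rees}). If $b_i\ne0$, then also $[\xi_i,\bar A]=0$, so $\nabla_i$ does not raise the order of $A$. All the $\nabla_i^kA_p$ then have bounded order, and they span a finite-dimensional $\nabla$-stable space. By lemma \ref{weights} all weights of $\fm_i$ are zero. This is impossible, since $\fm_i$ is not abelian.
\end{proof}

\begin{theo}\label{main2}
Fix $n$, $N$ and the orders of $P_1,\dots,P_N$. There are finitely many smooth affine varieties $\cS$, each with commuting vector fields $\partial_1,\dots,\partial_n$ and commuting operators $\mathcal P_1,\dots,\mathcal P_N\in\C[\cS][\partial_1,\dots,\partial_n]$, with the following property.

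Let $P$ be a holomorphic elliptic system of these orders without a separated variable. Then on a subdomain, after a change of coordinates and conjugation by a function, $P$ is the pull-back of one of the tuples $\mathcal P$ along an orbit
$$
x\longmapsto\exp\Bigl(\sum (x_j-x_j^0)\partial_j\Bigr)p,\qquad p\in\cS .
$$
It is enough to assume that $P$ has no separating covector on any subdomain. If $\sigma_1,\dots,\sigma_n$ have constant coefficients, no change of coordinates is needed.
\end{theo}

\begin{proof}
Call a system \emph{normalized} if $1$ is an eigenfunction and either all $e^{x_j}$ are eigenfunctions or $\sigma_1,\dots,\sigma_n$ are constant. We treat the two cases separately; each is defined by differential polynomial equations. By lemma \ref{normal} and proposition \ref{separate}, it suffices to consider a set $\Sigma$ of normalized holomorphic systems without separating covectors.

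Let $\mathcal R$ be the ring of differential polynomials in the coefficients of operators of the given orders. Let $\mathfrak a\subset\mathcal R$ be the ideal of relations that hold on $\Sigma$. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Ko}, radical differential ideals of $\mathcal R$ satisfy the ascending chain condition, and each is a finite intersection of prime differential ideals.

Let $\fp$ be a minimal prime of $\mathfrak a$ and put $R=\mathcal R/\fp$. For each $0\ne f\in R$, some member of $\Sigma$ defines a homomorphism on $R$ that does not kill $f$. Indeed, multiply a lift of $f$ by an element that lies in all the other minimal primes but not in $\fp$; the product is not in $\mathfrak a$. In particular, the tautological tuple $\mathcal P$ is a normalized elliptic system over $K=\overline{\Quot R}$.

We claim that $\mathcal P$ has no separating covector. Suppose that $\alpha$ is one, scaled so that $\alpha_k=1$ for some $k$. By lemma \ref{weights} there are $A_1,\dots,A_l\in G$ such that they commute with $B$, $[A_1,A_2]\ne0$, and their $K$-span is stable under all $\nabla_j-\alpha_j\nabla_k$.

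These relations and the matrices $\Theta_j$ involve finitely many elements of $K$. So they are defined over a differential subring $R'\subset K$ that is finite and \'etale over some $R[1/f]$. We may assume that a coefficient of $[A_1,A_2]$ is invertible in $R'$. Choose $P\in\Sigma$ that does not kill $f$. Its homomorphism extends to $R'$, with values in the algebraic closure of the field of meromorphic functions. By \'etaleness the extension commutes with the derivations.

The images of the $A_p$ satisfy the same relations for $P$. By item 2 of lemma \ref{weights} they involve only weights proportional to the image of $\alpha$. Together with their derivatives and the operators of $P$, they generate an algebra which makes this image a separating covector for $P$. This contradiction proves the claim.

Hence $s=0$ in proposition \ref{Lie} for $\mathcal P$. So $\fl$ has weight zero, and $H^1(\fl)=0$ for every deformation. By proposition \ref{KS} and lemma \ref{trivial}, $\delta\mathcal P=0$. By lemma \ref{exist}, $R$ has finite transcendence degree over $\C$.

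Let $R_k\subset R$ be generated by the derivatives of order at most $k$ of the coefficients. For large $k$, the ring $R_{k+1}$ is algebraic over $R_k$. Differentiating minimal polynomials shows that $R_{k+1}[1/f]$ is stable under the $\partial_j$ for some $f=f_\fp\ne0$. Therefore $R[1/f]=R_{k+1}[1/f]$ is finitely generated, and we may assume that $\cS=\Spec R[1/f]$ is smooth.

A member of $\Sigma$ that kills $\fp$ but not $f_\fp$ gives, on a subdomain, a map to $\cS$ that intertwines the $\partial_j$. Such a map is an orbit. After removing these members for all $\fp$, the rest of $\Sigma$ has an ideal of relations strictly larger than $\mathfrak a$. We repeat the argument for it. By the chain condition the process stops.
\end{proof}

\section{Examples}

\begin{ex}
Let $n=1$. A separating covector exists exactly when the commutant of $B$ in $G_F$ is non-commutative, that is, when $B$ has rank at least two. So the alternative above reduces to the classical one between rank one and higher rank.
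\end{ex}

\begin{ex}
This example explains why definition \ref{sepvar} allows an isomorphism of connections, and does not ask for product eigenfunctions. Let $f(t)$, $g(y)$ be arbitrary, and put $\rho=f+g$, $\partial_\pm=\partial_t\pm\partial_y$. The St\"ackel operators
$$
H=\rho^{-1}\partial_-\partial_+,\qquad Q=\partial_t^2-fH
$$
form an elliptic system. Its eigenfunctions are $u(t)\phi(y)$, where $u''=(\lambda_2+\lambda_1f)u$ and $\phi''=(\lambda_2-\lambda_1g)\phi$. Now apply the factorization method (cf.\ \cite{FV}). The operators
$$
\tilde H=\partial_+\rho^{-1}\partial_-,\qquad \tilde Q=\partial_t^2-\partial_+f\rho^{-1}\partial_-
$$
satisfy $\tilde H\partial_+=\partial_+H$ and $\tilde Q\partial_+=\partial_+Q$. So they commute, and they contain the same two arbitrary functions. Their eigenfunctions are $u'\phi+u\phi'$. The magnetic field of $\tilde H$ is proportional to $\partial_+\partial_-\log\rho$, so in general no conjugation by a function removes its first order terms.
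\end{ex}

\begin{nt}
The operators $\partial_t^2+u$ and $\partial_y-\partial_t^3-\frac32u\partial_t-\frac34u_t$ commute whenever $u$ solves the KdV equation. They are not elliptic, since both symbols vanish on $dy$. Theorem \ref{main1} says that a scalar elliptic system never has this kind of freedom, with arbitrary Cauchy data evolving by a soliton equation. Compare \cite[Remark 4.1]{Zh}, where isospectral flows are observed to leave the ring of differential operators.
\end{nt}

We end with the symbols of Calogero--Moser and Toda systems. Here $\sigma(\xi)=\sigma(w\xi)$ for every reflection $w$, so $G$ has weights along every root. Nevertheless the roots carry no functional parameters.

\begin{theo}\label{reflection}
Let $W\subset GL_n(\C)$, $n\ge2$, be an irreducible finite complex reflection group with basic invariants $\sigma_1,\dots,\sigma_n$. Consider commuting holomorphic operators $P_1,\dots,P_n$ with these principal symbols, such that $\C[P_1,\dots,P_n]$ is maximal commutative on every subdomain. Up to conjugation by a function, all such systems lie in finitely many finite-dimensional families as in theorem \ref{main2}.
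\end{theo}

\begin{proof}
Suppose that $\alpha$ is a separating covector on some subdomain. By proposition \ref{separate} and maximality, $Z=F$, so there is a single packet. The points $\xi^a$ are the $w\xi$, $w\in W$. Regard the vector field $v$ of lemma \ref{field} as a linear form in $\xi$. By item 3 of that lemma, for each $w\in W$ there is $w'\in W$ with
$$
w'\xi-\xi=\bigl(v(w\xi)-v(\xi)\bigr)\alpha .
$$
So $w'$ is the identity or a reflection with root proportional to $\alpha$. All such reflections have the same mirror, because $W$ preserves a positive definite Hermitian form. Hence the forms $v\circ w-v$ span a space of dimension at most one. This space is $W$-stable, so it is zero by irreducibility. Then $v$ is invariant, hence zero, contrary to $\alpha(v)=1$. Now apply theorem \ref{main2}.
\end{proof}

\end{document}
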